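\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Spin}{\mathrm{Spin}(7)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{The filling problem for $\Spin$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper determines which small deformations of the boundary of a compact $\Spin$-manifold are again boundaries. A $\Spin$-structure on an oriented $8$-manifold $M$ is a $4$-form $\Phi$ which is ``admissible'', that is, equivalent at each point to the Cayley form. It is torsion-free if
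\begin{equation}\label{tf} d\Phi=0, \end{equation}
and its metric $g_\Phi$ is then Ricci-flat, with holonomy in $\Spin$. If $M$ has boundary $N$, the pull-back $\psi=\Phi|_N$ is a closed $4$-form which defines a coclosed $G_2$-structure on the oriented $7$-manifold $N$. When $M$ is compact and connected we call $(M,\Phi)$ a {\it filling} of $\psi$.

A real analytic coclosed $G_2$-structure can always be realised on a hypersurface in a $\Spin$-manifold, by solving Hitchin's evolution equation \cite{H}. Bryant \cite{Br} showed that this can fail for smooth structures. The existence of a filling is a global question, and it has been studied in neighbouring geometries.
\begin{enumerate}
\item LeBrun \cite{L} conjectured, and Biquard \cite{B1} proved, that near the hyperbolic metric the conformal infinities of self-dual Einstein metrics on the $4$-ball are described by a ``positive frequency'' condition.
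\item Fine, Lotay and Singer \cite{FLS} posed the filling problem for hyperk\"ahler $4$-manifolds. They showed that the moduli space is smooth and identified the infinitesimal deformations of the boundary which can be filled, with the most complete results when the mean curvature is positive.
\item Donaldson \cite{D} showed that prescribing the boundary $3$-form of a torsion-free $G_2$-structure is an elliptic problem. Donaldson and Lehmann \cite{DL} treated Calabi--Yau threefolds with pseudoconvex boundary.
\end{enumerate}
As far as we know, the $\Spin$ case has remained open, even near the round $7$-sphere. The admissible forms have codimension $27$ among all $4$-forms, so Hitchin's variational theory of stable forms does not apply. Moreover (\ref{tf}) is of first order, and we shall see that prescribing $\psi$ meets infinitely many obstructions.

We deal with both points by enlarging the problem. Any $4$-form close to an admissible one can be written uniquely as $\Psi=\Phi+\chi$, where $\Phi$ is admissible and $\chi$ lies in the summand $\Lambda^4_{27}$ defined by $\Phi$. We study the equations
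\begin{equation}\label{main} d\Phi=0,\qquad d\chi=0,\qquad (\Phi+\chi)|_N=\psi . \end{equation}
These are the Euler--Lagrange equations for the volume of $g_\Phi$, viewed as a function of the closed form $\Psi$. If $H^4(M,N)\neq0$ we also fix a relative cohomology class. In outline, our results are as follows.
\begin{enumerate}
\item At any filling $(M,\Phi_0)$, the problem (\ref{main}) is elliptic of index zero modulo diffeomorphisms (Theorem \ref{fred}). Its kernel vanishes if $\pi_1(M,N)=0$, in particular if $N$ has positive mean curvature, and also if $M$ has no local Killing fields (Proposition \ref{kernel}).
\item When the kernel vanishes, (\ref{main}) has a solution for {\it all} nearby boundary data, locally unique up to diffeomorphism (Theorem \ref{dirichlet}). The form $\chi$ is the complete obstruction to a filling near $\Phi_0$. The data for which it vanishes form a smooth submanifold, whose normal space consists of the closed sections of $\Lambda^4_{27}$ (Theorem \ref{graph}).
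\item On $S^7$ this gives a positive frequency theorem (Theorem \ref{sphere}). A coclosed $G_2$-structure near the round one has a filling, of any topological type, if and only if its positive frequency part of type $27$ is a certain function of the remaining part. The remaining part is arbitrary, and the filling is unique and diffeomorphic to a ball.
\end{enumerate}
No analyticity is assumed. All the existence results concern data near a given filling, and we say nothing about large deformations.

\section{Review of $\Spin$ geometry, and a volume functional}

We use the following standard facts, for which see \cite[Chapter 10]{J}.
\begin{itemize}
\item The Cayley form on $\bC^4$ is $\frac12\omega^2+\mathrm{Re}(dz_1dz_2dz_3dz_4)$. Its $GL^+(8,\bR)$-orbit $\cA$ is the set of admissible forms. For $\Phi\in\cA$ and vectors $u,v$,
\begin{equation}\label{area} \Phi^2=14\,\vol_\Phi,\qquad (\iota_u\iota_v\Phi)^2\wedge\Phi=6|u\wedge v|^2\vol_\Phi . \end{equation}
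\item The self-dual and anti-self-dual $4$-forms decompose as
$$\Lambda^4_+=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27},\qquad \Lambda^4_-=\Lambda^4_{35}.$$
We write $\pi_+$ and $\pi_{27}$ for the projections. The tangent space $T_\Phi\cA$ is the kernel of $\pi_{27}$, so its wedge product with $\Lambda^4_{27}$ is zero. The derivative of $\Phi\mapsto g_\Phi$ has kernel $\Lambda^4_7$.
\item For any $\Spin$-structure, $\nabla\Phi$ is a linear function of $d\Phi$ \cite{F}. So is $\nabla\epsilon$, where $\epsilon$ is the unit spinor defining the structure.
\item Along the boundary $\Phi=\nu^\flat\wedge\varphi+\psi$, where $\nu$ is the outward unit normal. The form $\psi$ determines the induced metric, and $\varphi=*\psi$. If $A=\nabla\nu$ is the shape operator, the Gauss formula gives
\begin{equation}\label{shape} \nabla^N_u\psi=(\nabla_u\Phi)|_N-(Au)^\flat\wedge\varphi . \end{equation}
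Wedge product with $\varphi$ is injective on $1$-forms. So in the torsion-free case $\psi$ and the orientation determine $A$.
\end{itemize}

The next lemma is the tubular neighbourhood construction which Joyce uses in his existence theory \cite{J}.

\begin{lem}\label{tube}
For small $\varepsilon$, the map $(\Phi,\chi)\mapsto\Phi+\chi$ is a diffeomorphism from $\{\Phi\in\cA,\ \chi\in\Lambda^4_{27}(\Phi),\ |\chi|_\Phi<\varepsilon\}$ onto a $GL^+(8,\bR)$-invariant open set $\cU\subset\Lambda^4$.
\end{lem}
\begin{proof}
The map is equivariant and its derivative at $(\Phi,0)$ is an isomorphism. It is therefore enough to show that $\Psi=\Phi+\chi=\Phi'+\chi'$ forces $|\Phi'-\Phi|_\Phi=O(\varepsilon)$. By (\ref{area}),
$$(\iota_u\iota_v\Psi)^2\wedge\Psi=\left(\tfrac37+O(\varepsilon)\right)|u\wedge v|^2\,\Psi^2,$$
where the norm may be taken in either $g_\Phi$ or $g_{\Phi'}$. So the product of any two of the eight eigenvalues of $g_{\Phi'}$ relative to $g_\Phi$ is $1+O(\varepsilon)$. The same then holds for each eigenvalue, and $\Phi'-\Phi=\chi-\chi'$ is $O(\varepsilon)$.
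\end{proof}

We write $\Psi=\Theta(\Psi)+\chi(\Psi)$ for this decomposition. At a point of $\cA$ the derivative of $\chi$ is $\pi_{27}$.

From now on $M$ is a compact, connected, oriented $8$-manifold with non-empty boundary $N$. Tensors are smooth up to the boundary unless we say otherwise. For a form, $|_N$ means pull-back. Let $Z$ be the space of closed $4$-forms on $M$, and put
$$X=\{d\gamma:\gamma\in\Omega^3(M),\ \gamma|_N=0\}.$$
A {\it boundary datum} is a class in $Z/X$. This is the notion called an enhancement in \cite{D}. The data with a given restriction $\psi$ form an affine space over $H^4(M,N)$. A diffeomorphism isotopic to the identity relative to $N$ preserves each datum. By a {\it solution} we mean a closed section $\Psi$ of $\cU$ with $d\chi(\Psi)=0$, as in (\ref{main}).

\begin{prop}\label{functional}
Let $V(\Psi)$ be the volume of $M$ in the metric of $\Phi=\Theta(\Psi)$, and restrict $V$ to the closed sections of $\cU$ with a fixed boundary datum.
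\begin{enumerate}
\item The critical points of $V$ are the solutions.
\item $14V(\Psi)=\int_M\Psi^2-\int_M|\chi|^2\vol_\Phi$, and the first integral depends only on the datum. In particular a torsion-free $\Spin$-structure is an absolute maximum of $V$.
\item For any $C^1$ section $\Psi$ of $\cU$ and any $C^1$ vector field $v$ vanishing on $N$,
\begin{equation}\label{bianchi}\int_M\chi(\Psi)\wedge\cL_v\Psi=0.\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
In any variation $\delta\Phi\wedge\chi=0$. Differentiating $\Phi\wedge\chi=0$ then gives $\Phi\wedge\delta\chi=0$. Hence $\delta V=\frac17\int\Phi\wedge\delta\Psi$, which vanishes for all $\delta\Psi\in X$ exactly when $d\Phi=0$. The second item follows from $\Psi^2=(14+|\chi|^2)\vol_\Phi$ and Stokes' theorem. For the third, $\cL_v\Phi$ is pointwise tangent to $\cA$, so the integrand is $\chi\wedge\cL_v\chi=\frac12d\iota_v(\chi^2)$.
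\end{proof}

Now fix a torsion-free structure $\Phi_0$ on $M$, with metric $g$. Norms, adjoints, projections and $*$ refer to $\Phi_0$. A subscript $k$ denotes completion in the Sobolev norm $L^2_k$. We take $k\geq6$, so that $L^2_k$ is an algebra contained in $C^1$.

Let $\cH$ be the space of closed and coclosed $4$-forms, with no boundary condition. By Hodge theory \cite[Section 2.4]{S}, the $L^2$-orthogonal projection $P$ onto $X$ is bounded on $L^2_k$ and its kernel consists of the coclosed forms. Thus $Z_k=\cH_k\oplus X_k$, and each boundary datum is $[\Phi_0+\theta]$ for a unique $\theta\in\cH$.

We also use unique continuation in the following form: {\it a closed self-dual $4$-form on $M$, or on a collar of $N$, with zero pull-back to $N$ is zero.} Indeed self-duality makes all its components vanish along $N$. Its extension by zero across $N$ is then a weak solution of $d+d^*=0$, and \cite{AKS} applies.

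\begin{lem}\label{onto}
The map $\pi_+:Z_k\to L^2_k(\Lambda^4_+)$ is surjective.
\end{lem}
\begin{proof}
Consider the Hodge Laplacian on sections of $\Lambda^4_+$ which vanish along $N$. An element of its kernel is closed, hence zero. So this self-adjoint Dirichlet problem is invertible. If $\Delta u=2\tau$ then $\pi_+dd^*u=\tau$.
\end{proof}

\section{Linear theory}

For a vector field $v$ put $\ell v=\cL_v\Phi_0=d\iota_v\Phi_0$. Then $\pi_{27}\ell v=0$, and $|\cL_vg|\leq C|\ell v|$ pointwise. If $v$ vanishes on $N$, integration by parts and Ricci-flatness give $\|\cL_vg\|^2\geq2\|\nabla v\|^2$. Hence
\begin{equation}\label{korn} \|v\|_{L^2_1}\leq C\|\ell v\|_{L^2}. \end{equation}
So the Dirichlet problem for the strongly elliptic operator $\ell^*\ell$ is invertible. The orthogonal projection $P_G=\ell(\ell^*\ell)^{-1}\ell^*$ onto
$$G=\{\ell v: v=0\text{ on }N\}\subset X$$
is therefore bounded on $L^2_k$. Its kernel is $\ker\ell^*$, which contains all coclosed forms and all sections of $\Lambda^4_{27}$. Put $S=X\cap\ker\ell^*$, so that $X=G\oplus S$, and let $\Pi=P-P_G$ be the projection onto $S$.

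The linearisation of our problem will be the operator
$$T=\Pi\pi_{27}:S_k\to S_k .$$
Since $\langle T\sigma,\sigma\rangle=\|\pi_{27}\sigma\|^2$, its kernel on smooth forms is
$$H=\{\sigma\in S:\pi_{27}\sigma=0\}\cong\{\sigma\in X:\pi_{27}\sigma=0\}/G .$$

\begin{thm}\label{fred}
The operator $T:S_k\to S_k$ is Fredholm of index zero, with kernel $H$.
\end{thm}

For the proof we put $q_s=s+(1-s)\pi_{27}$, for $s\in[0,1]$, and consider the overdetermined first order system on $4$-forms
\begin{equation}\label{system} D_s\sigma=(d\sigma,\ \ell^*\sigma,\ d^*q_s\sigma),\qquad \sigma|_N=0. \end{equation}
The next two lemmas check ellipticity in the interior and at the boundary.

\begin{lem}\label{symbol}
The operator $\cD=\pi_+\ell$, from vector fields to sections of $\Lambda^4_1\oplus\Lambda^4_7$, is elliptic. Each $D_s$ has injective symbol.
\end{lem}
\begin{proof}
Let $\xi$ be a non-zero covector. A form in the $35$-dimensional space $\xi\wedge\Lambda^3$ has square zero, so its self-dual and anti-self-dual parts have equal length. Thus $\pi_+:\xi\wedge\Lambda^3\to\Lambda^4_+$ is an isomorphism, and the kernel of $\pi_{27}$ on $\xi\wedge\Lambda^3$ has dimension $8$. The map $v\mapsto\xi\wedge\iota_v\Phi_0$ takes values in this kernel. It is injective, because the corresponding variation of the metric is $\xi\otimes v^\flat+v^\flat\otimes\xi$. So it is an isomorphism onto the kernel, and $\cD$ is elliptic.

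Suppose the symbol of $D_s$ annihilates $\sigma$. Then $\sigma\in\xi\wedge\Lambda^3$ and $\iota_\xi q_s\sigma=0$, so $\langle q_s\sigma,\sigma\rangle=0$. For $s>0$ this gives $\sigma=0$. For $s=0$ it gives $\sigma=\xi\wedge\iota_v\Phi_0$ for some $v$. The remaining equation says that $\sigma$ is orthogonal to all such forms, so again $\sigma=0$.
\end{proof}

For the boundary condition we work with a constant Cayley form on $\bR\times\bR^7$, with coordinate $t$ on the first factor. Let $y$ be a non-zero linear function on $\bR^7$. By a {\it mode} we mean a complex tensor $a(t)e^{iy}$, where $a$ is a finite sum of polynomials times exponentials which decay as $t\to+\infty$. Hermitian pairings of modes depend only on $t$, and we integrate them in $t$ alone.

\begin{lem}\label{half}
If a mode $\sigma$ satisfies $D_s\sigma=0$ and has zero pull-back to $\{t=0\}$, then $\sigma=0$.
\end{lem}
\begin{proof}
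A closed form $\eta=a(t)e^{iy}$ has the primitive $-i\iota_e\eta$, where $e\in\bR^7$ is a vector with $y(e)=1$. The pull-back of this primitive to $\{t=0\}$ depends only on that of $\eta$. In particular $\sigma=d\gamma$ where $\gamma$ has zero pull-back. Integrating over $t\geq0$,
$$\langle q_s\sigma,\sigma\rangle=\langle d^*q_s\sigma,\gamma\rangle=0.$$
This settles the case $s>0$. For $s=0$ it shows that $\pi_{27}\sigma=0$. We claim that $\sigma=\ell v$ for a mode $v$ with $v(0)=0$. The lemma follows, since then $\|\sigma\|^2=\langle v,\ell^*\sigma\rangle=0$.

On fields $a(t)e^{iy}$ the elliptic operator $\cD$ is a constant coefficient ordinary differential operator, with invertible leading coefficient and no imaginary characteristic roots. So there is a mode $v$ with $\cD v=\pi_+\sigma$. Also, $\bC^8$ is the direct sum of the initial values of the solutions of $\cD w=0$ which decay as $t\to+\infty$ and of those which decay as $t\to-\infty$. After changing $v$ by a solution of the first kind, we have $v(0)=w(0)$ for a solution $w$ of the second kind. Put
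$$\eta_+=\sigma-\ell v\quad(t\geq0),\qquad \eta_-=-\ell w\quad(t\leq0).$$
Both forms are closed and anti-self-dual. They have the same pull-back to $\{t=0\}$, because the pull-back of $d\iota_v\Phi_0$ depends only on $v(0)$. So the boundary terms in Stokes' theorem cancel, and
$$-\|\eta_+\|^2-\|\eta_-\|^2=\int_{t\geq0}\eta_+\wedge\bar\eta_++\int_{t\leq0}\eta_-\wedge\bar\eta_-=0.$$
Hence $\sigma=\ell v$ and $w$ is a Killing field. Euclidean Killing fields are affine, so $w=0$ and $v(0)=0$.
\end{proof}

Splitting a deformation into a Lie derivative and a closed anti-self-dual form follows \cite{FLS}. Extension across the boundary is used for a similar purpose in \cite[Theorem 3]{D}.

\begin{proof}[Proof of Theorem \ref{fred}]
We apply the basic estimate for overdetermined elliptic boundary problems \cite{So}. Let $D$ be a first order operator with injective symbol, acting on sections whose boundary values lie in a given sub-bundle. Suppose that at each boundary point the frozen principal part annihilates no non-zero mode satisfying the boundary condition. Then
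\begin{equation}\label{coercive} \|\sigma\|_{L^2_1}\leq C(\|D\sigma\|_{L^2}+\|\sigma\|_{L^2}). \end{equation}
Higher regularity follows in the usual way, by applying (\ref{coercive}) to tangential difference quotients and using the injectivity of the symbol to recover normal derivatives. This gives the corresponding estimates in $L^2_m$. It also gives the following statement, which we need again later.
\begin{itemize}
\item[(R)] Suppose $D$ has injective symbol, satisfies (\ref{coercive}), and has coefficients in $L^2_m$ with $m\geq6$. If $\sigma\in L^2_m$ satisfies the boundary condition and $D\sigma\in L^2_m$, then $\sigma\in L^2_{m+1}$.
\end{itemize}
By Lemmas \ref{symbol} and \ref{half}, all this applies to (\ref{system}).

Let $T_s=\Pi q_s:S_k\to S_k$. For $\sigma\in S_k$ we have $P_Gq_s\sigma=0$, so $T_s\sigma=Pq_s\sigma$ differs from $q_s\sigma$ by a coclosed form. Thus $D_s\sigma=(0,0,d^*T_s\sigma)$, and
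$$\|\sigma\|_{L^2_k}\leq C(\|T_s\sigma\|_{L^2_k}+\|\sigma\|_{L^2}).$$
So $T_s$ is a continuous path of semi-Fredholm operators from $T$ to the identity, and $T$ has index zero. By (R) its kernel consists of smooth forms.
\end{proof}

We next bound the kernel. In the interior of $M$, the metric and the parallel form $\Phi_0$ are real analytic in harmonic coordinates \cite{DK}. By Nomizu's theorem \cite{N}, the germs of vector fields preserving $\Phi_0$ form a local system $\cK$ on the interior, and hence on $M$.

\begin{prop}\label{kernel}
There is an injective linear map $H\to H^1(M,N;\cK)$. In particular $H=0$ in each of the following cases.
\begin{enumerate}
\item $N$ is connected and $\pi_1(N)\to\pi_1(M)$ is onto.
\item $N$ has positive mean curvature.
\item $M$ has no non-zero local Killing fields.
\item $M$ is a domain in $\bR^8$ with connected boundary and $\Phi_0$ is constant.
\end{enumerate}
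\end{prop}
\begin{proof}
Let $\sigma\in H$. Put $\Phi_s=\Theta(\Phi_0+s\sigma)$, with metric $g_s$, and let $h=\dot g_0$. Since $\pi_{27}\sigma=0$ we have $\Phi_s=\Phi_0+s\sigma+O(s^2)$ in $C^\infty$. Therefore
$$d\Phi_s=O(s^2),\qquad \Phi_s|_N=\Phi_0|_N+O(s^2).$$
It follows that $\nabla\epsilon_s=O(s^2)$. The identity $\mathrm{Ric}(u)\cdot\epsilon=\pm2\sum e_j\cdot R(u,e_j)\epsilon$ then gives $\mathrm{Ric}(g_s)=O(s^2)$. By (\ref{shape}), the induced metric and the second fundamental form of $N$ are unchanged to first order.

We now use Biquard's unique continuation theorem, in its infinitesimal version \cite[Th\'eor\`eme 4 and Section 5]{B2}. It says that if a smooth solution $h$ of the linearised Einstein equation does not change the induced metric or the second fundamental form of the boundary, then $h=\cL_vg$ on a collar, for a field $v$ vanishing on $N$. On this collar $\sigma-\ell v$ is tangent to $\cA$ and does not change the metric, so it is a section of $\Lambda^4_7$. It is thus closed and self-dual, with zero pull-back to $N$. Hence $\sigma=\ell v$ on the collar. The field $v$ is unique near $N$, since a Killing field vanishing on a hypersurface is zero.

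It remains to continue $v$ inwards, as in \cite{A2}. The form $\sigma$ is analytic in the interior, because $D_0^*D_0\sigma=0$. Let $b$ be the skew part of $\nabla v$. The equation $\cL_vg=h$ expresses $\nabla v$ and $\nabla b$ linearly in terms of $v,b,h$ and $\nabla h$. So it says that $(v,b,1)$ is parallel for an analytic connection on $TM\oplus\Lambda^2\oplus\bR$. A parallel germ of an analytic connection continues along every path, and by analyticity the continuation still satisfies $\ell v=\sigma$.

The local solutions of $\ell v=\sigma$ therefore form a $\cK$-torsor, with a distinguished section near $N$. This defines a class in $H^1(M,N;\cK)$ which is linear in $\sigma$. If the class is zero then $v$ extends over $M$, and $\sigma\in G\cap S=0$.

In case 1 the pair $(M,N)$ is $1$-connected, so $H^1(M,N;\cK)=0$. Case 2 reduces to case 1 by the Frankel--Lawson argument \cite{La}: a shortest geodesic with ends on $N$ which cannot be deformed into $N$ would have negative second variation. In case 3, $\cK=0$. In case 4, $\cK$ is constant and $H^1(M,N;\bR)\cong H_7(M;\bR)=0$ by Alexander duality.
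\end{proof}

\section{The nonlinear problem}

\subsection{Gauge fixing}

We need only the following elementary form of the slice theorem (compare \cite[Section 2]{FLS} and \cite[Section 4]{D}).

\begin{lem}\label{slice}
Let $\Psi$ be a smooth $4$-form sufficiently close to $\Phi_0$ in $C^{k+2}$. There is a smooth diffeomorphism $f$, isotopic to the identity relative to $N$, with $\ell^*(f^*\Psi)=0$. Moreover $f^*\Psi\to\Phi_0$ in $L^2_k$ as $\Psi\to\Phi_0$ in $C^{k+2}$.
\end{lem}
\begin{proof}
For a small $L^2_{k+1}$ vector field $v$ vanishing on $N$, let $f_v=\exp v$. The map $(v,\Psi)\mapsto\ell^*(f_v^*\Psi)$ is $C^1$ from $L^2_{k+1}\times C^{k+2}$ to $L^2_{k-1}$. It vanishes at $(0,\Phi_0)$, where its derivative in $v$ is the isomorphism $\ell^*\ell$. The implicit function theorem gives $v$. This field solves a Dirichlet problem for a smooth, strongly elliptic, quasilinear system, so it is smooth.
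\end{proof}

\subsection{The Dirichlet problem}

\begin{thm}\label{dirichlet}
Suppose that $H=0$. There is a $C^\infty$-neighbourhood $\cV$ of $\Phi_0$ in $Z$ with the following properties.
\begin{enumerate}
\item For every sufficiently small $\theta\in\cH$, the datum $[\Phi_0+\theta]$ contains a smooth form
$$\Psi_\theta=\Phi_\theta+\chi_\theta\in\cV,$$
where $\Phi_\theta$ is a torsion-free $\Spin$-structure and $\chi_\theta$ is a closed section of $\Lambda^4_{27}(\Phi_\theta)$. The map $\theta\mapsto\Psi_\theta$ is smooth for the $L^2_k$ norms.
\item Two solutions in $\cV$ with the same datum differ by a diffeomorphism fixing $N$ pointwise.
\end{enumerate}
\end{thm}
\begin{proof}
For small $\theta\in\cH_k$ and $\sigma\in S_k$, put $\Psi=\Phi_0+\theta+\sigma$ and consider the equation
\begin{equation}\label{gauged} \Pi(*\chi(\Psi))=0. \end{equation}
The left side is a smooth map to $S_k$. Its derivative in $\sigma$ at the origin is $T$, which is invertible by Theorem \ref{fred}. So (\ref{gauged}) has a unique small solution $\sigma(\theta)$, depending smoothly on $\theta$. Let $\Psi_\theta$ be the corresponding form.

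We claim that, for $\Psi$ near $\Phi_0$, equation (\ref{gauged}) is equivalent to $d\chi=0$. The latter says that $*\chi$ is coclosed, that is $P(*\chi)=0$, and this implies (\ref{gauged}). Conversely, (\ref{gauged}) gives $P(*\chi)=\ell v$ for some $v$ vanishing on $N$. The form $\cL_v\Psi=d\iota_v\Psi$ lies in the $L^2$ closure of $X$. By (\ref{bianchi}) and (\ref{korn}),
$$0=\langle*\chi,\cL_v\Psi\rangle=\langle\ell v,\cL_v\Psi\rangle\geq\left(1-C\|\Psi-\Phi_0\|_{C^1}\right)\|\ell v\|^2 .$$
So $\ell v=0$, which proves the claim.

Now let $\theta$ be smooth. Since $\chi$ is an equivariant map, $d\chi(\Psi)=\sum e^j\wedge\chi'_\Psi(\nabla_j\Psi)$, where $\chi'_\Psi$ is its pointwise derivative. Thus $\sigma=\sigma(\theta)$ satisfies $\sigma|_N=0$ and
$$d\sigma=0,\qquad\ell^*\sigma=0,\qquad\sum e^j\wedge\chi'_\Psi(\nabla_j\sigma)=-\sum e^j\wedge\chi'_\Psi(\nabla_j\theta).$$
Regard this as a linear system for $\sigma$. When $\Psi=\Phi_0$ its operator is $D_0$, up to a sign and a Hodge star in the last component. So for $\Psi$ uniformly close to $\Phi_0$ it has injective symbol and satisfies (\ref{coercive}). If $\sigma\in L^2_m$ then the coefficients and the right side are in $L^2_m$, and (R) gives $\sigma\in L^2_{m+1}$. Hence $\sigma$ is smooth. The implicit function theorem also applies in each $L^2_m$ with $m\geq k$, so $\Psi_\theta\to\Phi_0$ in $C^\infty$ as $\theta\to0$ in $C^\infty$.

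Finally let $\Psi$ be any solution close to $\Phi_0$ in $C^\infty$, with datum $[\Phi_0+\theta]$. With $f$ as in Lemma \ref{slice} we have $f^*\Psi=\Phi_0+\theta+\sigma$, where $\sigma\in S$ is small. This form satisfies (\ref{gauged}), so it equals $\Psi_\theta$.
\end{proof}

\subsection{The data which can be filled}

Let $E$ be the space of closed sections of $\Lambda^4_{27}$. These are self-dual, so $E\subset\cH$. Write $E_k$ for the closed sections of class $L^2_k$, and $F_k$ for the $L^2$-orthogonal complement of $E_k$ in $\cH_k$.

\begin{thm}\label{graph}
Suppose that $H=0$. Then $\cH_k=F_k\oplus E_k$, and there is a smooth map $Q$ from a neighbourhood of $0$ in $F_k$ to $E_k$, with $Q(0)=0$ and $dQ_0=0$, such that the following are equivalent for all sufficiently small $\theta=\theta_F+\theta_E\in\cH$.
\begin{enumerate}
\item The datum $[\Phi_0+\theta]$ contains a torsion-free $\Spin$-structure in $\cV$.
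\item $\chi_\theta=0$.
\item $14\,\mathrm{Vol}(M,\Phi_\theta)=\int_M(\Phi_0+\theta)^2$.
\item $\theta_E=Q(\theta_F)$.
\end{enumerate}
\end{thm}
\begin{proof}
A torsion-free structure is a solution with $\chi=0$, so the first two conditions are equivalent by Theorem \ref{dirichlet}. The second and third are equivalent by Proposition \ref{functional}.

Let $\cM$ be the set of admissible forms near $\Phi_0$ in $\Phi_0+\cH_k\oplus S_k$. It is the zero set of $\Psi\mapsto\pi_{27}\chi(\Psi)$, since $\pi_{27}$ is injective on $\Lambda^4_{27}(\Phi)$ for $\Phi$ near $\Phi_0$. The derivative of this map at $\Phi_0$ is
$$\pi_{27}:\cH_k\oplus S_k\to L^2_k(\Lambda^4_{27}).$$
It is onto by Lemma \ref{onto}, because $Z_k=\cH_k\oplus S_k\oplus G_k$ and $\pi_{27}$ vanishes on $G_k$. So $\cM$ is a submanifold, whose tangent space $W$ at $\Phi_0$ is the kernel of this derivative.

We show that projection to $\cH_k$ maps $W$ isomorphically onto $F_k$. Its kernel is $H=0$. Its image lies in $F_k$, since $E_k$ is orthogonal to both $W$ and $S_k$. Given $\theta\in\cH_k$, put
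$$\sigma=-T^{-1}\Pi\pi_{27}\theta,\qquad \tau=\pi_{27}(\theta+\sigma).$$
Then $\Pi\tau=0$ and $P_G\tau=0$, so $\tau$ is coclosed and lies in $E_k$. Now $\theta-\tau+\sigma$ lies in $W$ and projects to $\theta-\tau$. This proves that $\cH_k=F_k\oplus E_k$ and that the image of $W$ is all of $F_k$.

By the inverse function theorem, the projection of $\cM-\Phi_0$ to $\cH_k$ is the graph of a map $Q$ as in the statement. Every point of $\cM$ satisfies (\ref{gauged}), so $\cM$ consists exactly of the forms $\Psi_\theta$ with $\chi_\theta=0$. Thus the second and fourth conditions are equivalent.
\end{proof}

\section{Examples and questions}

Theorem \ref{graph} concerns fillings on the same manifold and close to $\Phi_0$. For Euclidean domains there are no others.

\begin{prop}\label{stable}
Let $M\subset\bR^8$ be a compact domain with smooth connected boundary $N$. Let $\Phi_0$ be the Cayley form, $\psi_0=\Phi_0|_N$, and $\cV$ any $C^\infty$-neighbourhood of $\Phi_0$ in $Z$. If $\psi$ is sufficiently close to $\psi_0$ in $C^\infty$, every filling of $\psi$ is isomorphic, relative to $N$, to $(M,\Phi)$ for some $\Phi\in\cV$.
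\end{prop}
\begin{proof}
Let $(M_j,\Phi_j)$ be fillings of forms $\psi_j\to\psi_0$, with metrics $g_j$. It suffices to find, along a subsequence, diffeomorphisms $f_j:M\to M_j$ equal to the identity on $N$ with $f_j^*\Phi_j\to\Phi_0$.

By (\ref{shape}), the induced metrics and second fundamental forms of $\partial M_j$ converge to those of $N\subset\bR^8$. In normal coordinates, the equation $\mathrm{Ric}=0$ expresses every normal derivative of $g_j$ along $N$ in terms of these two tensors and their tangential derivatives. So each such derivative converges to its Euclidean value.

Let $M'$ be the closure of $\bR^8\setminus M$, which is connected. By Borel's lemma and the open mapping theorem for Fr\'echet spaces, there are metrics on $M'$ which have the same Taylor series along $N$ as $g_j$, are Euclidean outside a fixed collar, and converge to the Euclidean metric in $C^\infty$. Gluing gives complete smooth manifolds $Y_j=M_j\cup_NM'$. Their Ricci tensors tend uniformly to zero, together with all covariant derivatives.

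Fix $p\in N$ and $\rho>0$. There is a constant $c$ such that for every large $R$, once $j$ is large enough,
$$\mathrm{Vol}\,B(x,R)\geq\omega_8(R-c)^8-c\qquad\text{for all }x\in B(p,\rho)\subset Y_j.$$
Here $\omega_8$ is the volume of the Euclidean unit ball, and we have counted only the part of $B(x,R)$ in $M'$. Apply the Bishop--Gromov inequality, and let first $j$ and then $R$ tend to infinity. We find that $\mathrm{Vol}\,B(x,r)/\omega_8r^8\to1$, uniformly for $x\in B(p,\rho)$ and $r\leq\rho$.

By Anderson's theorem \cite[Section 3]{A1}, bounded Ricci curvature and almost Euclidean volumes of balls give a lower bound on the harmonic radius. Since the derivatives of the Ricci tensor are bounded too, a subsequence of $(Y_j,p)$ converges in the pointed $C^\infty$ sense. The limit is complete and Ricci-flat, and its balls have Euclidean volume. So it is $\bR^8$.

The inclusions $M'\to Y_j$ subconverge smoothly on compact sets to a locally isometric map $M'\to\bR^8$. As $M'$ is connected, this map is the restriction of a Euclidean isometry, which we may take to be the identity. Let $B$ be a large ball containing $M$. After adjusting the embeddings which realise the convergence by diffeomorphisms tending to the identity, we have embeddings $f_j:B\to Y_j$ which are the identity on $B\cap M'$, and for which the pulled-back metrics converge to the Euclidean one.

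The image under $f_j$ of the interior of $M$ is open and closed in $Y_j\setminus N$, and it misses $B\cap M'$. So $f_j(M)=M_j$. The forms $f_j^*\Phi_j$ are parallel for the converging metrics $f_j^*g_j$. Along $N$ they equal $\nu_j^\flat\wedge\varphi_j+\psi_j$, which tends to $\Phi_0$. Hence $f_j^*\Phi_j\to\Phi_0$ in $C^\infty(M)$.
\end{proof}

For the unit ball the splitting in Theorem \ref{graph} can be read off on the boundary. Give $S^7$ the boundary orientation and the round structure $\psi_0$. Let $\Omega^4_{27}(S^7)$ denote the $4$-forms in the $27$-dimensional summand for this $G_2$-structure. Let $p_+$ be the $L^2$-orthogonal projection onto the closed span of the finite-dimensional spaces
$$E(\lambda)=\{a\in\Omega^4_{27}(S^7): d{*a}=\lambda a\},\qquad\lambda>0.$$

\begin{thm}\label{sphere}
There is a map $Q$, defined on the small closed $4$-forms in $\ker p_+$ and with values in the image of $p_+$, with the following properties.
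\begin{enumerate}
\item $Q$ is smooth for the $L^2_{k-1/2}$ norms, satisfies $Q(0)=0$ and $dQ_0=0$, and takes smooth forms to smooth forms.
\item A closed $4$-form $\psi$ sufficiently close to $\psi_0$ in $C^\infty$ has a filling if and only if
$$p_+\psi=Q(\psi-\psi_0-p_+\psi).$$
\item The filling is then diffeomorphic to the ball, and is unique up to isomorphism relative to $S^7$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $M=B^8$, so that $H=0$. Since $H^4(S^7)$ and $H^4(B^8,S^7)$ vanish, restriction identifies $\cH_k$ with the closed $L^2_{k-1/2}$ forms on $S^7$.

At a point of $S^7$, restriction is a $G_2$-equivariant isomorphism from $\Lambda^4_+$ to $\Lambda^4T^*S^7$. So it matches the two summands of dimension $27$. A self-dual form on $\bR^8\setminus\{0\}$ whose coefficients are homogeneous of degree $\lambda-4$ can be written as
$$\tau=r^{\lambda-1}dr\wedge *a+r^\lambda a,\qquad a\in\Omega^4(S^7).$$
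For $\lambda>0$ it is closed exactly when $d{*a}=\lambda a$, and then $\tau=\lambda^{-1}d(r^\lambda{*a})$. In that case its coefficients are harmonic and of degree greater than $-6$, so they are polynomials. Thus the spaces $E(\lambda)$ are the restrictions of the homogeneous elements of $E$.

Any element of $E_k$ is harmonic. The terms of its expansion in homogeneous polynomials lie in $E$, and the expansion converges in $L^2$ on both the ball and the sphere. Hence $E_k$ restricts into the image of $p_+$. For closed $\theta$ and $\tau$ as above, Stokes' theorem gives
$$\langle\theta,\tau\rangle_{L^2(B^8)}=\lambda^{-1}\langle\theta|_{S^7},a\rangle_{L^2(S^7)}.$$
Hence $F_k$ restricts into $\ker p_+$. So the projection $\theta\mapsto\theta_E$ becomes $p_+$. Also $p_+\psi_0=0$. The second and third items now follow from Proposition \ref{stable} and Theorems \ref{dirichlet} and \ref{graph}.

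It remains to see that $Q$ preserves smoothness. The construction is $\Spin$-equivariant. If $a$ is smooth, then $u\mapsto u^*Q(a)=Q(u^*a)$ is a smooth map from $\Spin$ to $L^2_{k-1/2}$. Since $\Spin$ acts transitively on $S^7$, the form $Q(a)$ is smooth.
\end{proof}

\noindent{\bf Structures which do not bound.}
The primitive $(2,2)$-forms on $\bC^4$ are self-dual and form an irreducible $20$-dimensional representation of $SU(4)$, so they lie in $\Lambda^4_{27}$. For any polynomial $f$, the form
$$\tau=\mathrm{Re}\left(f(z_1,z_2,\bar z_3,\bar z_4)\,dz_1\wedge dz_2\wedge d\bar z_3\wedge d\bar z_4\right)$$
therefore lies in $E$. Thus $E$ is infinite-dimensional. For small $s$ the form $\Phi_0+s\tau$ is an exact solution of (\ref{main}), with $\chi=s\tau$. If $s\tau\neq0$, the coclosed $G_2$-structure $\psi_0+s\tau|_{S^7}$ has no filling at all, although it is real analytic and so embeds in a $\Spin$-manifold.

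\medskip
\noindent{\bf Cylinders.}
Let $(Y,\varphi)$ be a closed $7$-manifold with holonomy $G_2$. Take $M=[0,L]\times Y$ and $\Phi_0=dt\wedge\varphi+*\varphi$. None of the four cases of Proposition \ref{kernel} applies, but $H$ still vanishes. The universal cover of $Y$ is compact and has no Killing fields, so $\cK=\bR\,\partial_t$ and $H^1(M;\cK)=0$. By the proof of Proposition \ref{kernel}, any $\sigma\in H$ is $\ell v$, where $v=0$ at $t=0$ and $v=c\,\partial_t$ at $t=L$. For a $3$-cycle $C$ in $Y$,
$$0=\int_{[0,L]\times C}\sigma=c\int_C\varphi ,$$
the first equality holding because $\sigma\in X$. As $[\varphi]\neq0$ we get $c=0$, and so $\sigma=0$. Theorems \ref{dirichlet} and \ref{graph} therefore describe all $\Spin$-cobordisms close to the product.

\medskip
\noindent{\bf Shells.}
As in the $G_2$ case \cite{D}, the kernel need not vanish. Let $M$ be the region between two concentric spheres in $\bR^8$. Let $v$ be zero near the outer sphere and equal to a non-zero element of $\cK=\bR^8\oplus\mathfrak{spin}(7)$ near the inner one. Then $\ell v$ lies in $X$, since $H^4(M,N)=0$, but not in $G$. With Proposition \ref{kernel} this shows that $\dim H=29$. Moving the inner sphere gives inequivalent fillings with the same datum, so the hypothesis in Theorem \ref{dirichlet} cannot be dropped.

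\medskip
We end with two questions which the arguments above do not settle.

\medskip
\noindent{\bf Question 1.} {\it Does Proposition \ref{stable} hold for every filling whose boundary has positive mean curvature?}

\medskip
\noindent{\bf Question 2.} {\it For which boundary data, far from any known filling, does the bounded functional $V$ attain its supremum?}

\medskip
By Proposition \ref{functional}, any smooth maximum $\Psi$ yields a torsion-free structure $\Theta(\Psi)$, whether or not the datum itself can be filled.

\begin{thebibliography}{99}

\bibitem{A1} M. Anderson, {\it Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990), 429--445.

\bibitem{A2} M. Anderson, {\it On boundary value problems for Einstein metrics}, Geom. Topol. 12 (2008), 2009--2045.

\bibitem{AKS} N. Aronszajn, A. Krzywicki and J. Szarski, {\it A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark. Mat. 4 (1962), 417--453.

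\bibitem{B1} O. Biquard, {\it M\'etriques autoduales sur la boule}, Invent. Math. 148 (2002), 545--607.

\bibitem{B2} O. Biquard, {\it Continuation unique \`a partir de l'infini conforme pour les m\'etriques d'Einstein}, Math. Res. Lett. 15 (2008), 1091--1099.

\bibitem{Br} R. Bryant, {\it Non-embedding and non-extension results in special holonomy}, in The many facets of geometry, Oxford University Press, 2010.

\bibitem{DK} D. DeTurck and J. Kazdan, {\it Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.

\bibitem{D} S. Donaldson, {\it An elliptic boundary value problem for $G_2$ structures}, Ann. Inst. Fourier 68 (2018); arXiv:1801.01806.

\bibitem{DL} S. Donaldson and F. Lehmann, {\it Calabi--Yau threefolds with boundary}, arXiv:2403.15184.

\bibitem{F} M. Fern\'andez, {\it A classification of Riemannian manifolds with structure group $\Spin$}, Ann. Mat. Pura Appl. 143 (1986), 101--122.

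\bibitem{FLS} J. Fine, J. Lotay and M. Singer, {\it The space of hyperk\"ahler metrics on a $4$-manifold with boundary}, Forum Math. Sigma 5 (2017); arXiv:1603.08170.

\bibitem{H} N. Hitchin, {\it Stable forms and special metrics}, Contemp. Math. 288 (2001), 70--89.

\bibitem{J} D. Joyce, {\it Compact manifolds with special holonomy}, Oxford University Press, 2000.

\bibitem{La} H. B. Lawson, {\it The unknottedness of minimal embeddings}, Invent. Math. 11 (1970), 183--187.

\bibitem{L} C. LeBrun, {\it On complete quaternionic-K\"ahler manifolds}, Duke Math. J. 63 (1991), 723--743.

\bibitem{N} K. Nomizu, {\it On local and global existence of Killing vector fields}, Ann. of Math. 72 (1960), 105--120.

\bibitem{S} G. Schwarz, {\it Hodge decomposition: a method for solving boundary value problems}, Lecture Notes in Math. 1607, Springer, 1995.

\bibitem{So} V. A. Solonnikov, {\it Overdetermined elliptic boundary-value problems}, J. Soviet Math. 1 (1973), 477--512.

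\end{thebibliography}

\end{document}
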